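\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\Prob}{\mathbb{P}}
\DeclareMathOperator{\err}{err}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}{\lambda^{+}}
\newcommand{\cS}{\mathcal{S}}

\title{Spectral distinguishers from truncated sum-of-squares refutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

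\begin{document}
\maketitle

\begin{abstract}
Consider a planted problem whose solutions survive resampling part of the input. A theorem of Hopkins, Kothari, Potechin, Raghavendra, Schramm and Steurer says that if sum-of-squares (SoS) refutes the null instances of such a problem, then the top eigenvalue of a low-degree matrix polynomial separates the planted distribution from the null. Their proof is by contradiction and goes through the dual of an exponentially large convex program.

We give a one-page proof that writes the matrix down. We truncate the multipliers of the refutation, add a small multiple of the square of the resulting matrix, and average over the resampled coordinates. The degree and dimension are those of the original theorem. The conclusion is stronger: thresholding the eigenvalue gives the right answer with high probability under both distributions.

We also show that the original conclusion, which bounds only a ratio of expectations, has a proof of a few lines that needs no normalization of the refutation or of the solutions.
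\end{abstract}

\section{Introduction}

Many algorithms for planted problems were first found as sum-of-squares (SoS) relaxations and later replaced by a single eigenvalue computation, applied to a matrix whose entries are low-degree polynomials in the input (see, for example, \cite{HSSS16}). The main theorem of Hopkins, Kothari, Potechin, Raghavendra, Schramm and Steurer \cite[Theorems 1.1 and 2.6]{HKP17} explains this pattern. Such a matrix exists whenever the planted solution is robust to resampling.

Their proof is indirect. It supposes that there is no such matrix and uses convex duality to obtain positive semidefinite functions that match the low-degree moments of the planted distribution. It then shows that these functions nearly satisfy the constraints, and evaluates the refutation on them to reach a contradiction. An SoS refutation, however, is already a matrix with a semidefiniteness property, which suggests a question.

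\begin{center}
\emph{Can the spectral distinguisher be read off from the refutation?}
\end{center}

\noindent We show that it can. The proof needs no duality, pseudodistributions, change of measure, or projection onto the ideal of constraints.

\subsection{From refutations to spectral algorithms}

\begin{theorem}[Informal; see Theorem~\ref{thm:direct}]
Suppose that almost all null instances have degree-$2d$ SoS refutations with bounded coefficients. Suppose that a bounded planted solution almost always stays feasible when the coordinates outside a random set $S$ are resampled. If $S$ is unlikely to contain any given set of about $D$ coordinates, then there is a matrix polynomial of degree $2D$, indexed by $[n]^{\le d}$, whose top eigenvalue is with high probability below $1/2$ on null instances and above $1/2$ on planted instances.
\end{theorem}

Here is the idea. A refutation of an instance $I$ is a vector of multipliers $q(I)$ that makes $\be+\sum_j q_j(I)G_j(I)$ negative semidefinite. The $G_j$ encode the constraints and $\be$ encodes the constant $1$. On the monomial vector of a feasible solution, this matrix has quadratic form $1$ \emph{whatever the multipliers are}. So truncating the multipliers to low degree costs nothing on the planted side. On the null side, truncation causes an error made of high-degree terms only, and averaging over the coordinates outside $S$ nearly erases it. Robustness ensures that the planted solution survives this averaging.

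\subsection{Two forms of the conclusion}

The conclusion in \cite{HKP17} is that the expected positive part of the top eigenvalue is much larger under the planted distribution than under the null. We prove this twice, by independent arguments.

The construction above (Section~\ref{sec:direct}) gives the ratio, with the original exponent, as a consequence of a high-probability guarantee. It uses bounds on the planted solution and on the numbers in the refutation. We make these precise in Remark~\ref{rem:numbers}, since the original statement leaves them partly implicit.

The second argument (Section~\ref{sec:ratio}) proves the theorem exactly as stated, however those bounds are read. It also shows that a large ratio can come from a single instance, and so need not give a useful test. The algorithmic content therefore lies in the first argument.

\subsection{Related work}

\paragraph{On the original proof.}
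The statement and the notion of robust inference are due to \cite{HKP17}, and the theorem is also presented in the survey \cite{RSS18}. Three of our steps have counterparts in \cite{HKP17}, and we reprove what we need. Subsampling damps high degrees (Lemma 4.6 there). Multiplying by a constraint shifts degrees only slightly (the proof of Lemma 4.7). A second moment controls the event that inference fails (Lemmas 4.1 and 4.2). Our contribution is to apply these steps to the multipliers, which removes the rest of the argument. We are not aware of an earlier direct proof, or of an earlier statement of the observation in Section~\ref{sec:ratio}.

\paragraph{On truncation and random restrictions.}
Pseudocalibration \cite{BHK16} truncates a candidate solution of the SDP to low degree in the instance. We truncate on the dual side. Degree reduction by random restriction appears in the lower bounds for extended formulations in \cite{CLRS13,LRS15}.

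\paragraph{On scalar distinguishers.}
For the relation between SoS and scalar polynomials see \cite{Wei25}, and for counterexamples to general low-degree conjectures see \cite{BHJK25,Mao26}. We do not address the scalar conjecture or the PCA lower bounds of \cite{HKP17}. Like the original theorem, ours makes no claim that the coefficients of the distinguisher can be computed efficiently.

\subsection{Organization}

Section~\ref{sec:setup} states the theorems, and Sections~\ref{sec:direct} and~\ref{sec:ratio} give the two proofs. Appendix~\ref{app:large}, which neither proof uses, removes the bound on the multipliers from the high-probability theorem at the price of a larger matrix.

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\langle\cdot,\cdot\rangle$ for its inner product, and $\|f\|_\nu=(\E_\nu\|f\|^2)^{1/2}$. We put $a_+=\max(a,0)$ and, for a symmetric matrix $M$, $\lp(M)=\lambda_{\max}(M)_+$. All sets and maps are taken to be Borel.

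\section{Refutations and Robust Inference}\label{sec:setup}

\subsubsection*{Instances}

Instances lie in $\mathscr I=\mathcal A^N$, where $\mathcal A\subseteq\R$. The null distribution $\nu$ is a product distribution on $\mathscr I$. A function on $\mathscr I$ has \emph{degree at most $t$} if it is a sum of functions that each depend on at most $t$ coordinates. On the Boolean cube this is the usual degree. In general it counts the distinct variables in a monomial, as in the last remark of \cite[Section 5]{HKP17}.

\subsubsection*{Polynomial Systems and Their Refutations}

Fix $n\ge2$ and $d,k\ge1$. Let $\cS=\{g_i(x,I)=0\}$ be a polynomial system of degree at most $2d$ in $x\in\R^n$ and at most $k$ in $I$. The planted distribution $\mu$ is any distribution over instances for which $\cS$ is feasible.

Let $v(x)\in\R^\ell$ be the vector of monomials of degree at most $d$, indexed by $[n]^{\le d}$. Let $\be$ be the $\ell\times\ell$ matrix whose only nonzero entry is a $1$ on the diagonal at the constant monomial. Thus $v(x)^\top\be\,v(x)=1$ and $\|v(x)\|\ge1$.

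Let $G_1(I),\dots,G_m(I)$ be the symmetric constraint matrices of the degree-$2d$ SoS relaxation. They consist of a coefficient matrix for each product $x^\beta g_i$ of degree at most $2d$ in $x$, together with a basis for the matrices whose quadratic form vanishes on every $v(x)$. We use only that each $G_j$ has degree at most $k$ and that
\begin{equation}\label{eq:feasible}
v(x)^\top G_j(I)\,v(x)=0\qquad\text{whenever $x$ is feasible for $I$.}
\end{equation}

\begin{definition}[Refutation]
A \emph{refutation} of $I$ is a vector $q\in\R^m$ with $\be+\sum_j q_jG_j(I)\preceq0$. Its \emph{size} is $1+\Gamma\|q\|$, where $\Gamma=\sup\{\|\sum_jc_jG_j(J)\| : J\in\mathscr I,\ \|c\|=1\}$ is the scale of the constraints.
\end{definition}

This is the usual identity $-1=a(x)+\sum_i p_i(x)g_i(x,I)$ of degree $2d$, in which the sum of squares $a$ has Gram matrix $-\be-\sum_jq_jG_j(I)$.\footnote{In \cite{HKP17} the refutation has degree $d$ in the statement and $2d$ in the proof. We allow the larger degree.} By \eqref{eq:feasible}, a feasible instance has no refutation.

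\subsubsection*{Robust Inference}

Let $\Theta$ be a distribution over sets $S\subseteq[N]$. Write $I_S$ for the restriction of $I$ to $S$, and $I_S\circ J$ for the instance that agrees with $I$ on $S$ and with $J$ elsewhere.

\begin{definition}[{\cite[Definition 2.5]{HKP17}}]
The system $\cS$ is \emph{$\eps$-robustly inferable} if there is a map $I_S\mapsto x(I_S)\in\R^n$ such that, for independent $I\sim\mu$, $S\sim\Theta$ and $J\sim\nu$, the point $x(I_S)$ is feasible for $I_S\circ J$ with probability at least $1-\eps$.
\end{definition}

\subsubsection*{Main Theorem}

\begin{theorem}[{\cite[Theorem 2.6]{HKP17}}]\label{thm:original}
Let $B>dk$ and $D$ be integers, and let $\eps=n^{-8B}$. Assume that
\begin{enumerate}
\item $\cS$ is $\eps$-robustly inferable;
\item with probability at least $1-\eps$, an instance $I\sim\nu$ has a refutation with numbers bounded by $n^B$;
\item $\Prob_{S\sim\Theta}[\alpha\subseteq S]\le\eps$ for every $\alpha\subseteq[N]$ with $|\alpha|\ge D-2dk$.
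\end{enumerate}
Then some $\ell\times\ell$ matrix polynomial $Q$ of degree at most $2D$ satisfies $\E_\mu\lp(Q)\big/\E_\nu\lp(Q)\ge n^{B/2}$.
\end{theorem}

A positive number divided by zero counts as $+\infty$. To state the stronger conclusion, define
\[
\err(Q)=\E_\nu\lp(Q)+\E_\mu\bigl(1-\lp(Q)\bigr)_+ .
\]
The ratio in Theorem~\ref{thm:original} is at least $1/\err(Q)-1$. Also, by Markov's inequality, the two error probabilities of the test ``$\lp(Q)\ge1/2$'' sum to at most $2\err(Q)$.

\begin{theorem}\label{thm:direct}
Let $0<\eps<1$ and let $D$ be an integer. Assume that
\begin{enumerate}
\item $\cS$ is $\eps$-robustly inferable, with $\|v(x(I_S))\|^2\le K$;
\item with probability at least $1-\eps$, an instance $I\sim\nu$ has a refutation of size at most $L$;
\item $\Prob_{S\sim\Theta}[\alpha\subseteq S]\le\eps$ for every $\alpha\subseteq[N]$ with $|\alpha|>D-2k$.
\end{enumerate}
Put $\eta=KL\sqrt\eps$. Then some symmetric $\ell\times\ell$ matrix polynomial $Q$ of degree at most $2D$ satisfies $\err(Q)\le4\eta$.
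\end{theorem}

\begin{remark}[Recovering the original parameters]\label{rem:numbers}
Condition 3 of Theorem~\ref{thm:original} implies condition 3 here. The bound $K\le n^B$ is assumed in the original proof \cite[Lemmas 4.2, 4.4 and 4.7]{HKP17}. If ``numbers bounded by $n^B$'' means $\|q\|,\Gamma\le n^B$, then $L\le2n^{2B}$, so
\[
\err(Q)\le 8n^{-B}.
\]
The ratio is then at least $n^B/8-1$, which is at least $n^{B/2}$ for $n\ge9$.

If instead the bound is on each entry of $q$ and of the $G_j$, then $L\le2m\ell n^{2B}$. The same conclusion follows once $Km\ell\le n^B$. In the usual regime $K,m=n^{O(d)}$, this asks only that $B$ be a large enough multiple of $d$.
\end{remark}

\section{Proof of Theorem~\ref{thm:direct}}\label{sec:direct}

Let $T_Sf(I)=\E_{J\sim\nu}f(I_S\circ J)$. This operator preserves means under $\nu$ and preserves the semidefinite order. Our one outside tool is the standard orthogonal decomposition on a product space.

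\begin{fact}[{\cite{ES81}; see \cite[Section 8.3]{OD14}}]\label{fact:es}
Let $f$ be a bounded function from $\mathscr I$ to a Euclidean space, and put $f_\alpha=\sum_{\beta\subseteq\alpha}(-1)^{|\alpha\setminus\beta|}T_\beta f$ for $\alpha\subseteq[N]$. The $f_\alpha$ are pairwise orthogonal in $L^2(\nu)$, each $f_\alpha$ depends only on $I_\alpha$, and $T_Sf=\sum_{\alpha\subseteq S}f_\alpha$ for every $S$. The function $f$ has degree at most $t$ if and only if $f_\alpha=0$ for all $|\alpha|>t$.
\end{fact}

Write $f^{\le t}=\sum_{|\alpha|\le t}f_\alpha$ and $f^{>t}=f-f^{\le t}$. Both have $L^2(\nu)$ norm at most $\|f\|_\nu$. The fact also shows that $T_S$ does not raise degrees and that
\begin{equation}\label{eq:damp}
\E_{S\sim\Theta}\|T_Sf\|_\nu^2=\sum_\alpha\Prob_{S\sim\Theta}[\alpha\subseteq S]\,\|f_\alpha\|_\nu^2 .
\end{equation}

\paragraph{Constructing $Q$.}
Let $Z$ be the set of instances with no refutation of size at most $L$, so that $\nu(Z)\le\eps$. Let $q(I)$ be the refutation of least norm for $I\notin Z$, and let $q(I)=0$ for $I\in Z$. Condition 3 with $\alpha=\emptyset$ shows that $D\ge2k$. With $\delta=\sqrt\eps/L$, define
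\[
H=\be+\sum_jq_j^{\le D-k}\,G_j,\qquad
R=\sum_jq_j^{>D-k}\,G_j,\qquad
\boxed{\,Q_S=K\cdot T_S\bigl(H+\delta H^2\bigr).}
\]
Then $H$ has degree at most $D$, so $Q_S$ has degree at most $2D$. Since $\Gamma\|q\|_\nu\le L-1$, the definitions of $\Gamma$ and of a refutation give
\begin{equation}\label{eq:basic}
\|H\|_\nu\le L,\qquad \|R\|_\nu\le L-1,\qquad H+R\preceq\one_Z\cdot\be .
\end{equation}

\paragraph{Null Instances.}
Off $Z$, the matrix $H$ is negative semidefinite up to the error $R$, and averaging makes this error small.

\begin{lemma}\label{lem:null}
$\E_{S\sim\Theta}\E_\nu\lp(Q_S)\le2\eta$.
\end{lemma}

\begin{proof}
If $|\alpha|\le D-2k$, then the scalar function $\langle G_j,R_\alpha\rangle$ has degree at most $D-k$, so it is orthogonal to $q_j^{>D-k}$. Hence
\[
\|R_\alpha\|_\nu^2=\E_\nu\langle R,R_\alpha\rangle=\sum_j\E_\nu\bigl[q_j^{>D-k}\langle G_j,R_\alpha\rangle\bigr]=0 .
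\]
By \eqref{eq:damp} and condition 3, it follows that $\E_S\|T_SR\|_\nu^2\le\eps\|R\|_\nu^2$.

By \eqref{eq:basic}, $H+\delta H^2\preceq(\one_Z+\delta\|H\|^2)\,\Id-R$ at every instance. Applying $T_S$ gives
\[
\lp(Q_S)/K\le T_S\bigl(\one_Z+\delta\|H\|^2\bigr)+\|T_SR\| .
\]
Average over $S\sim\Theta$ and $I\sim\nu$, using Cauchy--Schwarz on the last term. The right side has mean at most $\eps+\delta L^2+\sqrt\eps\,(L-1)\le2\sqrt\eps\,L$.
\end{proof}

\paragraph{Planted Instances.}
The inferred solution supplies a test vector. The term $\delta H^2$ limits the loss on completions where this solution is infeasible.

\begin{lemma}\label{lem:planted}
$\E_{S\sim\Theta}\E_\mu\bigl(1-\lp(Q_S)\bigr)_+\le2\eta$.
\end{lemma}

\begin{proof}
Fix $S$ and $I$. Let $v=v(x(I_S))$ and $u=v/\|v\|$. Let $\varphi$ be the probability over $J\sim\nu$ that $x(I_S)$ is infeasible for $I_S\circ J$.

At an instance where $x(I_S)$ is feasible, \eqref{eq:feasible} gives $v^\top Hv=1$, so $u^\top(H+\delta H^2)u\ge1/K$. At every instance, $H+\delta H^2\succeq-\frac1{4\delta}\Id$, because $s+\delta s^2\ge-\frac1{4\delta}$ for all real $s$. Since $u$ does not depend on $J$,
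\[
\lp(Q_S(I))\ \ge\ u^\top Q_S(I)\,u\ \ge\ 1-\varphi-\frac{K\varphi}{4\delta}.
\]
By condition 1, the mean of $\varphi$ over $S\sim\Theta$ and $I\sim\mu$ is at most $\eps$. So the quantity in the lemma is at most $\eps+\eps K/(4\delta)=\eps+\eta/4$. This is at most $2\eta$, as $K,L\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Adding the two lemmas gives $\E_{S\sim\Theta}\err(Q_S)\le4\eta$. Take $Q=Q_S$ for a set $S$ that does at least as well as the average.
\end{proof}

\subsection{Handling an Objective}

The applications in \cite[Section 5]{HKP17} include one inequality $f(x,I)\ge\tau_1$ on an objective function. On null instances, SoS certifies a smaller bound $\tau_0<\tau_1$ through an identity $\tau_0-f=a+\sum_ip_ig_i$.

Let $F(I)$ be a symmetric coefficient matrix of $(f-\tau_0)/(\tau_1-\tau_0)$, assumed bounded and of degree at most $k$. The certificate says that $F+\sum_jq_jG_j\preceq0$, and a feasible point has $v^\top Fv\ge1$. Define the size to be $\|F\|_\nu+\Gamma\|q\|$, and take $L\ge1$.

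Theorem~\ref{thm:direct} then holds with $F$ in place of $\be$. Lemma~\ref{lem:planted} uses only $v^\top Hv\ge1$. In Lemma~\ref{lem:null} we now have $\|R\|_\nu\le L-\|F\|_\nu$, while $\one_Z$ becomes $\one_Z\|F\|$, whose mean is at most $\sqrt\eps\,\|F\|_\nu$. The total is unchanged.

For instance-dependent inequalities with arbitrary SoS multipliers we do not claim the high-probability conclusion. The original conclusion does hold for them, by Section~\ref{sec:ratio}.

\begin{remark}[Gaussian inputs]
If $\mathcal A$ is unbounded, clip each coordinate to $[-b,b]$ inside the constraints and the objective. This makes them bounded without raising their degree. It adds to $\eps$ at most the sum of the probabilities, under $\mu$ and under $\nu$, that some coordinate is clipped.
\end{remark}

\begin{remark}[Other notions of degree]
The proof uses only that $\alpha\mapsto|\alpha|$ is monotone, subadditive and zero at $\emptyset$. So it also applies when the degree of a set of edges is the number of vertices it touches, as in \cite[Remark 2.7]{HKP17}.
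\end{remark}

\section{Proof of Theorem~\ref{thm:original} Without Normalization}\label{sec:ratio}

A ratio of expected positive parts can be made large by concentrating on a small ball. The proof is the usual argument with an approximate identity.

\begin{lemma}\label{lem:bump}
Let $\mu,\nu$ be probability measures on $\R^N$, and suppose that $\mu(Z)>C\nu(Z)$ for some set $Z$ and some $C>0$. Then for some $c\in\R^N$ and $r>0$, the polynomial $p(I)=r^2-\|I-c\|^2$ satisfies $\E_\mu p_+>C\E_\nu p_+$.
\end{lemma}

\begin{proof}
Let $\phi_r$ be the probability density proportional to $(r^2-\|y\|^2)_+$. If the conclusion fails, then $\phi_r*\mu\le C\,\phi_r*\nu$ pointwise for every $r>0$. Integrating against a bounded continuous $h\ge0$ and letting $r\to0$ gives $\E_\mu h\le C\E_\nu h$. Hence $\mu\le C\nu$ on closed sets, and by inner regularity on $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:original}]
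Let $Z$ be the set of instances with no refutation. Then $\nu(Z)\le n^{-8B}$, and $\mu(Z)=1$ because planted instances are feasible. Apply Lemma~\ref{lem:bump} with $C=n^{B/2}$ and take $Q=p\cdot\Id$, so that $\lp(Q)=p_+$. Condition 3 with $\alpha=\emptyset$ forces $D\ge1$, so the degree of $Q$ is at most $2\le2D$.
\end{proof}

This proof uses only the soundness of refutations, so it applies equally to systems with inequalities. On a finite instance space, the resulting $Q$ may be positive at just one instance. The high-probability guarantee of Theorem~\ref{thm:direct} excludes distinguishers of this kind.

\appendix
\section{Refutations with large multipliers}\label{app:large}

Theorem~\ref{thm:direct} counts the multipliers among the numbers of a refutation. The argument in \cite{HKP17} uses only a bound on the sum $\sum_jq_jG_j$. When the $G_j$ do not depend on the instance, the two requirements agree, since we may replace the $G_j$ by an orthonormal basis of their span.

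In general, that argument relies on \cite[Claim 4.8]{HKP17}, which says that orthogonal projection onto the span of all multiples of the $G_j$ raises degrees by at most $2k$. This claim is false as stated. On the uniform cube $\{0,1\}^N$, the multiples of $(\sum_iI_i)\,\be$ are the functions $h\,\be$ with $h(0)=0$. The projection of the constant $\be$ onto them is $(1-\prod_i(1-I_i))\,\be$, which has degree $N$.

A bound on the sum nevertheless suffices if we allow a larger matrix, still of dimension $n^{O(d)}$. The proof uses two standard devices, an empirical average and a quadratic penalty.

\begin{theorem}\label{thm:large}
In Theorem~\ref{thm:direct}, replace ``size at most $L$'' by $\|\be+\sum_jq_jG_j(I)\|\le L$, and assume $L\ge1$ and $\eta\le1$. Then some symmetric matrix polynomial $Q$ of dimension $\ell+\ell^2$ and degree at most $2D$ satisfies $\err(Q)\le17\eta^{2/3}$.
\end{theorem}

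No bound on $m$, $q$ or $\Gamma$ is needed. Under the hypotheses of Theorem~\ref{thm:original}, suppose that $K$ and the entries of the Gram matrix are at most $n^B$. Since $\ell<n^{d+1}\le n^B$, we get $\eta\le n^{-B}$, and the ratio again exceeds $n^{B/2}$ for large $n$.

\begin{proof}
Let $Z$ be the set of instances with no such refutation. Choose one, $q(I)$, for each $I\notin Z$, and put $q=0$ on $Z$. Then $W=\be+\sum_jq_jG_j$ satisfies $\|W\|\le L$ and $W\preceq\one_Z\Id$.

Let $t=\lceil\eta^{2/3}/\eps\rceil$. Draw $S\sim\Theta$ and $J_1,\dots,J_t\sim\nu$ independently, and write $I^s=I_S\circ J_s$. Put $P=T_S(W^{\le D})$. Let $Q$ be block diagonal, with first block $2KP$. Its second block is the matrix of the following quadratic form on $\ell\times\ell$ matrices $Y$, where $C>0$ is chosen below:
\[
Y\ \mapsto\ 4K^2\langle\be-P,Y\rangle^2-C\sum_{s,j}\langle G_j(I^s),Y\rangle^2 .
\]
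As a function of $I$, the matrix $Q$ has degree at most $2D$.

\emph{Planted instances.} With probability at least $1-t\eps$, the point $x(I_S)$ is feasible for every $I^s$. In that case let $v=v(x(I_S))$ and $Y=vv^\top$. The sum multiplying $C$ vanishes, $\|Y\|=\|v\|^2\le K$, and $v^\top Pv+\langle\be-P,Y\rangle=1$. One of these two terms is at least $1/2$, so one of the blocks has an eigenvalue at least $1$. The planted part of $\err(Q)$ therefore has mean at most $t\eps$.

\emph{Null instances.} Let $\overline W=\frac1t\sum_sW(I^s)$ and
\[
\Delta=P-\overline W=-T_S(W^{>D})+(T_SW-\overline W).
\]
Given $S$ and $I$, the last bracket is an average of $t$ independent centered terms. Together with \eqref{eq:damp}, this gives $K^2\E\|\Delta\|^2\le\theta^2$, where $\theta^2=K^2L^2(\eps+1/t)$. Since $P=\overline W+\Delta$, the first block has mean $\lp$ at most $2K\eps+2\theta$.

For the second block, let $V$ be the space of matrices orthogonal to every $G_j(I^s)$. The matrix $\be-\overline W$ lies in the span of the $G_j(I^s)$, so $\langle\be-P,Y\rangle=-\langle\Delta,Y\rangle$ for $Y\in V$. As $C\to\infty$, unit vectors on which the form is nonnegative can accumulate only in $V$. Hence $\lp$ of this block decreases to a limit that is at most $4K^2\|\Delta\|^2$. It is always at most $4K^2\|\be-P\|^2$, so by dominated convergence its mean is at most $5\theta^2$ for some finite $C$.

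Finally, $t\eps\le2\eta^{2/3}$, $K\eps\le\eta$ and $\theta^2\le2\eta^{4/3}$. So the mean of $\err(Q)$ is at most $t\eps+2K\eps+2\theta+5\theta^2\le17\eta^{2/3}$. Fix $S,J_1,\dots,J_t$ that do at least as well as the average.
\end{proof}

\end{document}
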